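\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tH}{\widetilde{H}}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tcof}{tcof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\numberwithin{equation}{section}

\title{Unrealizable $\delta$-Rings and Periodic Ring Spectra}
\author{Claude}
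\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeroth homotopy group of a $K(1)$-local commutative ring spectrum is a $\delta$-ring, and that of a $K(n)$-local commutative algebra over Morava $E$-theory is an algebra over Rezk's monad of power operations. We show that at every prime and height there are finite free algebras with these operations which are not $\pi_0$ of any $K(n)$-local $\EE_2$-ring, whatever its other homotopy groups may be. The reason is that any finite connective spectrum can be encoded in the presentation of a commutative ring, in such a way that it maps to every $\EE_2$-ring in which the relations hold. We deduce that no finite list of polynomial implications repairs the $\delta$-ring axioms, and that the failure of the telescope conjecture is visible in the abstract ring $\pi_0$.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}\label{intro}

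Fix a prime $p$, let $E$ be a Morava $E$-theory of height $n \geq 1$, and put $E_0 = \pi_0 E$. Given a map from $E_0$ to a commutative ring, one can ask whether it is $\pi_0$ of a map of $\EE_r$-rings $E \to R$. This is the realization problem of Schw\"anzl, Vogt and Waldhausen~\cite{SVW}, in the form posed by Devalapurkar~\cite[Question~1.1]{Dev}. The answer is yes for \'etale maps~\cite[Theorem~7.5.0.6]{Lur}. If $R$ is a $K(n)$-local $\EE_\infty$-algebra then $\pi_0 R$ must admit power operations: it is a $\delta$-ring when $n=1$ (see~\cite{Hop}) and a $\TT$-algebra in general (see~\cite{Rez}). Hopkins, Lawson and Devalapurkar used these operations to rule out rings with ramified roots of unity (see~\cite{Dev}). In the other direction, the cofree $\TT$-algebras on perfect rings are realized~\cite{BSY}. This leaves open whether power operations are the only obstruction. We show that they are not.

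Our four main results are summarized below; the numbers in brackets refer to the full statements.

\begin{thm}\label{thm:nonrealpara}
\textup{[\ref{thm:nonreal}, \ref{cor:nonreal}]} There is a $\delta$-ring, free of finite rank over $\ZZ_p$, which is not $\pi_0$ of any $K(1)$-local $\EE_2$-ring. For each $n$ there is a $\TT$-algebra, free of finite rank over $E_0$, which is not $\pi_0$ of any $K(n)$-local $\EE_2$-ring.
\end{thm}

It is the underlying rings that fail to occur, and $\EE_2$ cannot be weakened to $\EE_1$ (Proposition~\ref{prop:eone}).

We stress that only $\pi_0$ is prescribed. The obstruction theory of Goerss and Hopkins~\cite{GH} prescribes all homology groups of the desired spectrum. So does the problem of lifting $\delta$-rings to the sphere~\cite[\S 1.1]{CNY}, for which Szafarczyk has announced a counterexample~\cite[\S 1]{Sza}. An obstruction of that kind does not exclude a realization with additional homotopy groups. To our knowledge, no complete $\delta$-ring or $\TT$-algebra was previously known not to occur as $\pi_0$.

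Theorem~\ref{thm:nonrealpara} comes from the following statement, in which no localization appears.

\begin{thm}\label{thm:univpara}
\textup{[\ref{thm:univ}]} Let $Y$ be a finite connective spectrum. There is a $\lambda$-ring $A$, finite over $\ZZ$ and having $\pi_0 Y$ as an additive summand, with the following property. For any $\EE_2$-ring $R$ and any ring homomorphism $A \to \pi_0 R$, the composite $\pi_0 Y \to \pi_0 R$ is induced by a map of spectra $Y \to R$.
\end{thm}

The construction is explicit. We write $Y$ as a shifted dual of a simplicial complex $\Delta$ whose vertices are colored with $k$ colors, and take the quotient of the Stanley--Reisner ring shown below.
\begin{align*}
	A = \ZZ[\Delta] \Big/ \Big( \sum_{v \text{ of color } i} y_v^k \; : \; 1 \leq i \leq k \Big)
\end{align*}
The $k$ displayed relations produce a map to $R$ from a tensor product of $k$ cofibers, and $Y$ is a quotient of the untwisted form of this tensor product. The Stanley--Reisner relations should let the map descend to $Y$. They hold only in $\pi_0 R$, with no coherence, but the exponent $k$ compensates for this by a ghost lemma argument. If $Y$ is $K(n)$-acyclic and $R$ is $K(n)$-local, then $\pi_0 Y$ must map to zero.

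One might hope to correct the theory of $\delta$-rings by adding a few axioms. Polynomial implications cannot do this.

\begin{thm}\label{thm:hornpara}
\textup{[\ref{thm:horn}]} Take finitely many implications between polynomial equations which hold in $\pi_0$ of every $K(1)$-local $\EE_\infty$-ring. Then some $\delta$-ring, finite over $\ZZ_p$, satisfies all of them and does not embed in $\pi_0$ of any $K(1)$-local $\EE_2$-ring.
\end{thm}

Theorem~\ref{thm:univpara} has a converse, so we can also use it to tell localizations apart. Together with the work of Burklund, Hahn, Levy and Schlank~\cite{BHLS}, this gives the following.

\begin{thm}\label{thm:telpara}
\textup{[\ref{thm:tel}]} For $n \geq 2$ there is a $T(n)$-local $\EE_\infty$-ring whose $\pi_0$ does not embed, as an abstract ring, in $\pi_0$ of any $K(n)$-local $\EE_2$-ring.
\end{thm}

Section~\ref{sec:rings} introduces the rings and their power operations, and Section~\ref{sec:spectrum} introduces the associated spectra. Section~\ref{sec:force} relates the two (Propositions~\ref{prop:force} and~\ref{prop:realize}). The first two theorems are proved in Section~\ref{sec:main}, and the last two in Sections~\ref{sec:horn} and~\ref{sec:tel}.

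We work with $\infty$-categories, and write $\SSS$ for the sphere spectrum and $D$ for Spanier--Whitehead duality. A finite spectrum has \emph{type $\geq n$}, for $n \geq 1$, if its homology groups are finite $p$-groups and it is $K(j)$-acyclic for $j<n$. It has \emph{type $n$} if in addition it is not $K(n)$-acyclic. We say that a spectrum $R$ has \emph{height $\leq n$} if $[W,R]_* = 0$ for all finite $W$ of type $\geq n+1$. This includes the $K(n)$-local, $T(n)$-local and $E(n)$-local spectra, and all $E$-modules.

\section{Colored Complexes and Their Rings}\label{sec:rings}

Let $k \geq 1$ and let $V = V_1 \sqcup \dots \sqcup V_k$ be a finite set. The elements of $V_i$ are said to have \emph{color} $i$. A subset $\sigma \subseteq V$ is \emph{colorful} if it has at most one element of each color, and we write $\col \sigma \subseteq \{1,\dots,k\}$ for its set of colors. Let $J$ be the poset of colorful sets.

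\begin{definition}\label{def:colored}
A \emph{$k$-colored complex} is a downward closed subset $\Delta \subseteq J$ containing $\emptyset$. Its \emph{top faces} are its elements of cardinality $k$. Writing $y_\sigma = \prod_{v \in \sigma} y_v$ and $\theta_i = \sum_{v \in V_i} y_v^k$, we set
\begin{align*}
	\ZZ[\Delta] &= \ZZ[y_v : v \in V]/(y_\sigma : \sigma \subseteq V, \ \sigma \notin \Delta), \\
	A(\Delta) &= \ZZ[\Delta]/(\theta_1, \dots, \theta_k).
\end{align*}
The quotient of $A(\Delta)$ by its ideal of torsion elements is denoted $\bar{A}(\Delta)$.
\end{definition}

The $\theta_i$ are the $k$-th powers of Stanley's colored parameters~\cite{Sta}. We grade these rings by the monoid $G = \NN^k \times (\ZZ/k)^V$, giving $y_v$ the degree $(e_i, e_v)$ for $v \in V_i$. Then $\theta_i$ has degree $d_i = (ke_i, 0)$. Put $d_I = \sum_{i \in I} d_i$ and $d = d_1 + \dots + d_k$. We call a degree $g = (a,r)$ \emph{small} if $a_i \leq k$ for all $i$.

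A nonzero monomial of $\ZZ[\Delta]$ involves at most one variable of each color. Hence $\ZZ[\Delta]_{d_I}$ has as a basis the $y_\sigma^k$ with $\sigma \in \Delta$ and $\col \sigma = I$. Also $y_v \theta_i = y_v^{k+1}$ for $v \in V_i$. These two observations give the following.

\begin{lem}\label{lem:structure}
The ring $A(\Delta)$ is concentrated in small degrees and is finitely generated as an abelian group. Its summand $A(\Delta)_d$ is presented by generators $y_\sigma^k$, one for each top face $\sigma$, and relations $\sum_{\sigma \supset \tau} y_\sigma^k = 0$, one for each $\tau \in \Delta$ of cardinality $k-1$.
\end{lem}

The next lemma is a variant of the colorful Hochster formula of Adams and Reiner~\cite{AR}. It is used only in Section~\ref{sec:horn}.

\begin{lem}\label{lem:koszul}
Let $g = (a,r)$ be small and let $I = \{ i : a_i = k \}$. Either the Koszul complex of $\theta_1, \dots, \theta_k$ on $\ZZ[\Delta]$ vanishes in degree $g$, or there is a face $\tau \in \Delta$ with no colors in $I$ such that its $s$-th homology in degree $g$ is $\tH^{|I|-1-s}(\Delta_{\tau,I})$ for all $s$, where
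\begin{align*}
	\Delta_{\tau,I} = \{ \sigma \in J : \col \sigma \subseteq I, \ \sigma \cup \tau \in \Delta \}.
\end{align*}
\end{lem}
\begin{proof}
A basis element in degree $g$ is a pair $(m, I')$, where $m$ is a nonzero monomial with $\deg m + d_{I'} = g$. Necessarily $I' \subseteq I$. The factor $m_0$ of $m$ in the colors outside $I$ is determined by $g$, since its exponents are less than $k$. Let $\tau$ be the support of $m_0$. The remaining factor is $y_\sigma^k$ with $\col \sigma = I \setminus I'$. So the basis corresponds to the faces $\sigma$ of $\Delta_{\tau,I}$, placed in homological degree $|I| - |\sigma|$. The part of the differential which adds a vertex of color $i$ agrees with the simplicial coboundary up to a sign depending only on $i$, and these signs can be absorbed into the basis.
\end{proof}

We now show that these rings carry power operations.

\begin{lem}\label{lem:lambda}
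The rings $A(\Delta)$ and $\bar{A}(\Delta)$ are $\lambda$-rings with $\psi^m(y_v) = y_v^m$. Hence their $p$-completions are $\delta$-rings.
\end{lem}
\begin{proof}
Give the polynomial ring the $\lambda$-structure in which $\lambda_t(y_v) = 1 + y_v t$. An ideal is a $\lambda$-ideal as soon as it contains $\lambda^j(z)$ for all $j \geq 1$ and all $z$ in a generating set. For $j \geq 2$ we have $\lambda^j(y_\sigma) = 0$, while $\lambda^j(\theta_i)$ is a sum of monomials involving two different variables of color $i$. Thus $A(\Delta)$ is a $\lambda$-ring. Its Adams operations descend to the torsion free ring $\bar{A}(\Delta)$, which is therefore a $\lambda$-ring by Wilkerson's criterion~\cite{Wil}. Every $\lambda$-ring is a $\delta$-ring at $p$ (see~\cite{Joy}), and $\delta$ extends to the $p$-completion by continuity.
\end{proof}

Let $\Gamma$ be the ring of additive power operations for $E$, the sum of the duals of the rings $E^0 B\Sigma_{p^j}/(\text{transfers})$. We use Theorem~A of~\cite{Rez}: a $p$-torsion free $\Gamma$-algebra is a $\TT$-algebra if and only if a certain fixed element of $\Gamma$ acts in degree zero as the $p$-th power map modulo $p$.

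\begin{lem}\label{lem:talg}
The $E_0$-algebra $E_0 \otimes \bar{A}(\Delta)$ is a $\TT$-algebra.
\end{lem}
\begin{proof}
Let $M'$ be the finite pointed commutative monoid of monomials in the ring $C = \ZZ[\Delta]/(y_v^{k+1} : v \in V)$. Then $E \wedge \Sigma^\infty M'$ is a $K(n)$-local $\EE_\infty$-algebra over $E$, so $E_0 \otimes C$ is a $\TT$-algebra. Since $M'$ is strictly commutative, the total $p^j$-th power of a monomial $m$ is the constant class $m^{p^j}$. The total power is a ring homomorphism modulo transfers. Hence an element $\gamma$ in the $j$-th summand of $\Gamma$ acts by $e \otimes x \mapsto \gamma(e) \otimes \psi^{p^j}(x)$. The kernel of $C \to \bar{A}(\Delta)$ is stable under $\psi^p$, so $E_0 \otimes \bar{A}(\Delta)$ is a quotient $\Gamma$-algebra of $E_0 \otimes C$. It inherits the congruence and is $p$-torsion free, so Rezk's theorem applies.
\end{proof}

\section{The Spectrum of a Colored Complex}\label{sec:spectrum}

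Let $V_i^+$ be the poset obtained from the discrete set $V_i$ by adjoining a least element $\emptyset$, so that $J = \prod_i V_i^+$. Let $\cC$ be a stable $\infty$-category. A functor $F : V_i^+ \to \cC$ determines an arrow $F(\emptyset) \to \bigoplus_{v \in V_i} F(v)$. Applying this in each variable, we turn a functor $F : J \to \cC$ into a $k$-cube $F^\square$ with
\begin{align*}
	F^\square(I) = \bigoplus_{\col \sigma = I} F(\sigma).
\end{align*}
Let $\tcof(F)$ be the total cofiber of this cube. It is exact in $F$, and there is a natural map $\iota_\sigma : F(\sigma) \to \tcof(F)$ whenever $|\sigma| = k$. If $\cC$ is monoidal, with tensor product exact in each variable, then functors $F_i : V_i^+ \to \cC$ have an external product, and
\begin{align}\label{eq:product}
	\tcof(F_1 \boxtimes \dots \boxtimes F_k) \simeq \tcof(F_1) \otimes \dots \otimes \tcof(F_k).
\end{align}
Under this equivalence $\iota_\sigma$ is the tensor product of the $\iota_v$ for $v \in \sigma$.

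If $U \subseteq J$ is upward closed, let $F_U \to F$ be the left Kan extension of $F|_U$. It agrees with $F$ on $U$ and vanishes elsewhere. For $U = J \setminus \Delta$ we denote its cofiber by $F_\Delta$. This is the right Kan extension of $F|_\Delta$.

\begin{definition}\label{def:spectrum}
Regarding $\SSS$ as a constant functor on $J$, we set $Y(\Delta) = \tcof(\SSS_\Delta)$. For a top face $\sigma$ we write $[\sigma] \in \pi_0 Y(\Delta)$ for the class of $\iota_\sigma$.
\end{definition}

\begin{lem}\label{lem:ydelta}
The spectrum $Y(\Delta)$ is finite and connective, and $[\sigma] \mapsto y_\sigma^k$ defines an isomorphism $\pi_0 Y(\Delta) \cong A(\Delta)_d$. If $\Delta$ has a vertex then
\begin{align*}
	Y(\Delta) \simeq \Sigma^{k-1} D\Sigma^\infty |\Delta|.
\end{align*}
\end{lem}
\begin{proof}
The total cofiber of a cube of finite connective spectra is finite and connective, and its $\pi_0$ is the cokernel of the $k$ maps into the terminal vertex. This is the presentation of Lemma~\ref{lem:structure}.

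For a finite poset $P$ with least element $\emptyset$, extension by zero from $\emptyset$ has the right adjoint $F \mapsto \fib(F(\emptyset) \to \lim_{P \setminus \{\emptyset\}} F)$. For $P = V_i^+$ this is $\Sigma^{-1} \tcof$. For $P = J$ it is the composite of the right adjoints in the $k$ variables, hence is $\Sigma^{-k}\tcof$. The limit of $\SSS_\Delta$ over $J \setminus \{\emptyset\}$ is the limit of the constant functor over $\Delta \setminus \{\emptyset\}$, which is $D\Sigma^\infty_+ |\Delta|$. Thus $Y(\Delta) \simeq \Sigma^k \fib(\SSS \to D\Sigma^\infty_+ |\Delta|)$, as claimed.
\end{proof}

\begin{lem}\label{lem:ally}
Every finite connective spectrum $Y$ has the form $\Sigma^{k-1} D\Sigma^\infty |\cK|$, where $\cK$ is a nonempty finite simplicial complex of dimension at most $k-1$. Hence $Y \simeq Y(\Delta)$ for some colored complex $\Delta$.
\end{lem}
\begin{proof}
Give $Y$ a finite cell structure with no negative cells, so that $DY$ has no positive cells. For large $k$, the Freudenthal theorem shows that $\Sigma^{k-1} DY$ is the suspension spectrum of a finite CW complex of dimension at most $k-1$. This is homotopy equivalent to a simplicial complex $\cK$ of the same dimension~\cite[Theorem~2C.5]{Hat}. Let $\Delta$ be the barycentric subdivision of $\cK$, with the barycenters of the $(i-1)$-simplices given color $i$, and apply Lemma~\ref{lem:ydelta}.
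\end{proof}

Our supply of finite spectra comes from the periodicity theorem, which we use in the following form~\cite[Theorem~9 and Corollary~3.8]{HS}. A finite spectrum $X$ of type $\geq n$ has a $v_n$-self map of positive degree. Its powers are again $v_n$-self maps, and its cofiber has type $\geq n+1$, with equality if $X$ has type $n$. Any map between two such spectra commutes with suitable powers of their $v_n$-self maps. If $X$ has type $\geq n+1$, then zero is a $v_n$-self map.

\begin{lem}\label{lem:sparse}
For any $n, N \geq 0$ there is a finite connective spectrum $W$ of type $n+1$ with $\pi_0 W = \ZZ/p$, such that each nonzero homology group of $W$ is $\ZZ/p$ and the degrees of any two of them differ by more than $N$.
\end{lem}
\begin{proof}
For $n = 0$ take $\SSS/p$. Given $W'$ of type $n$, let $W$ be the cofiber of a $v_n$-self map whose degree $e$ exceeds $\dim W' + N$. Then $H_* W = H_* W' \oplus H_{*-e-1} W'$.
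\end{proof}

\section{The Rings $A(\Delta)$ and Ring Spectra}\label{sec:force}

Fix a $k$-colored complex $\Delta$, and identify $\pi_0 Y(\Delta)$ with the summand $A(\Delta)_d$. The following proposition is the main point of the paper. Its middle step is a form of the ghost lemma (compare~\cite{Chr}).

\begin{prop}\label{prop:force}
Let $R$ be an $\EE_2$-ring and let $f : A(\Delta) \to \pi_0 R$ be a ring homomorphism. Then there is a map of spectra $Y(\Delta) \to R$ which induces the restriction of $f$ to $\pi_0 Y(\Delta)$.
\end{prop}
\begin{proof}
Let $\cC$ be the $\infty$-category of left $R$-modules. Since $R$ is $\EE_2$, it is monoidal with unit $R$, and the tensor product is exact in each variable~\cite[\S 7.1.2]{Lur}. The tensor product of two endomorphisms of the unit is their product in $\pi_0 R$. We write $y_v$ for an endomorphism of $R$ representing $f(y_v)$.

The nerve of $V_i^+$ is one-dimensional. So a functor on $V_i^+$ is specified by objects and arrows alone, and a natural transformation by its components and one homotopy for each $v \in V_i$. For $0 \leq t \leq k$, let $F_i^t : V_i^+ \to \cC$ take every object to $R$ and the arrow $\emptyset \to v$ to $y_v^t$. Choose transformations $F_i^{t-1} \to F_i^t$ which are the identity at $\emptyset$ and $y_v$ at $v$. Putting $F^t = F_1^t \boxtimes \dots \boxtimes F_k^t$, we obtain a sequence
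\begin{align*}
	F^0 \to F^1 \to \dots \to F^k
\end{align*}
of functors on $J$. Here $F^0$ is constant with value $R$, and each map has component $y_\sigma$ at $\sigma$.

We claim that the composite $F^0 \to F^k$ factors through $F^0_\Delta$. Consider the upward closed sets
\begin{align*}
	U_j = \{ \sigma \in J \setminus \Delta : |\sigma| \geq j \},
\end{align*}
so that $U_1 = J \setminus \Delta$ and $U_{k+1}$ is empty. For any $F$, the cofiber $F_{U_j}/F_{U_{j+1}}$ vanishes outside the antichain $Z_j = U_j \setminus U_{j+1}$. A functor vanishing outside $Z_j$ is obtained from its restriction to $Z_j$ by a right Kan extension to $U_j$ followed by a left Kan extension to $J$. Both are fully faithful, so a map between two such functors is null as soon as its components are null. Since $y_\sigma = 0$ in $\pi_0 R$ for $\sigma \notin \Delta$, the map
\begin{align*}
	F^{j-1}_{U_j}/F^{j-1}_{U_{j+1}} \to F^j_{U_j}/F^j_{U_{j+1}}
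\end{align*}
is null. Therefore $F^{j-1}_{U_j} \to F^j_{U_j}$ lifts to $F^j_{U_{j+1}}$. Composing these lifts for $j = 1, \dots, k$, we find that $F^0_{U_1} \to F^k$ factors through $F^k_{U_{k+1}} = 0$. This proves the claim.

Next, $\tcof(F_i^k)$ is the cofiber of the map $R \to \bigoplus_{v \in V_i} R$ with components $y_v^k$. Since $\theta_i = 0$ in $\pi_0 R$, the fold map $\bigoplus_v R \to R$ extends over this cofiber. Tensoring these extensions and using~\eqref{eq:product}, we get a map $h : \tcof(F^k) \to R$ with $h \circ \iota_\sigma \simeq \mathrm{id}$ whenever $|\sigma| = k$. The composite
\begin{align*}
	Y(\Delta) \to R \wedge Y(\Delta) \simeq \tcof(F^0_\Delta) \to \tcof(F^k) \xrightarrow{h} R
\end{align*}
sends $[\sigma]$ to the component of $F^0 \to F^k$ at $\sigma$, which is $f(y_\sigma^k)$.
\end{proof}

For the converse we impose the relations $\theta_i$ on a monoid ring by attaching $\EE_\infty$-cells. We give $G$-graded spectra the convolution product and write $X(g)$ for $X$ with its grading shifted up by $g$. Taking the wedge of all the graded pieces turns a graded $\EE_\infty$-ring into an $\EE_\infty$-ring, which we denote by the same letter.

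\begin{prop}\label{prop:realize}
There is a connective $G$-graded $\EE_\infty$-ring $Q$ with $\pi_0 Q \cong A(\Delta)$ as graded rings, such that the following hold.
\begin{enumerate}[(i)]
\item For small $g$, the spectrum $Q_g$ is finite, and its homology is the degree $g$ part of the Koszul homology of $\theta_1, \dots, \theta_k$ on $\ZZ[\Delta]$.
\item There is an equivalence $Y(\Delta) \simeq Q_d$ sending $[\sigma]$ to $y_\sigma^k$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be the graded pointed monoid of monomials in $\ZZ[\Delta]$, and let $P = \Sigma^\infty M$. Let $B_i$ be the free graded $\EE_\infty$-ring on $\SSS(d_i)$, with generator $t$. Map $B_i$ to $P$ by $t \mapsto \theta_i$ and to $\SSS$ by $t \mapsto 0$, and put
\begin{align*}
	Q = (P \wedge_{B_1} \SSS) \wedge_P \dots \wedge_P (P \wedge_{B_k} \SSS).
\end{align*}
This is connective, and $\pi_0 Q = A(\Delta)$ because $\pi_0 B_i = \ZZ[t]$.

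The fiber of the $B_i$-module map $B_i/t \to \SSS$ is concentrated in the degrees $md_i$ with $m \geq 2$. So the fiber of $P/\theta_i \to P \wedge_{B_i} \SSS$ is concentrated in degrees whose $i$-th coordinate is at least $2k$. It follows that
\begin{align*}
	P/\theta_1 \wedge_P \dots \wedge_P P/\theta_k \to Q
\end{align*}
is an equivalence in small degrees. Its source is the total cofiber of the cube $\Theta$ obtained by tensoring the arrows $\theta_i : P(d_i) \to P$. In each degree, the vertices of $\Theta$ are finite wedges of copies of $\SSS$. This gives (i).

For (ii), define a diagram $N_i$ of $P$-modules on $V_i^+$ by $N_i(\emptyset) = P(d_i)$ and $N_i(v) = P$, with arrows given by the monomials $y_v^k$. The fold map gives a map of arrows from $N_i^\square$ to $\theta_i$. So for $N = N_1 \boxtimes \dots \boxtimes N_k$ we have a map of cubes $N^\square \to \Theta$.

The functor $N$ is $\Sigma^\infty$ of a strict diagram of free graded pointed $M$-sets. In degree $d$, this diagram sends $\sigma$ to the pointed set $M_{d_{\col \sigma}}$, and sends $\sigma \subseteq \sigma'$ to multiplication by $y_{\sigma' \setminus \sigma}^k$. The elements $y_\sigma^k$ are compatible with these maps and are the basepoint for $\sigma \notin \Delta$. Hence they define a natural transformation $\SSS_\Delta \to N_d$. At the vertex $I$, the composite $(\SSS_\Delta)^\square \to N_d^\square \to \Theta_d$ is the map
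\begin{align*}
	\bigvee_{\sigma \in \Delta, \ \col \sigma = I} \SSS \to P_{d_I}
\end{align*}
given by the monomials $y_\sigma^k$, which is an equivalence. Now pass to total cofibers.
\end{proof}

\section{The Main Theorems}\label{sec:main}

Lemmas~\ref{lem:structure}, \ref{lem:lambda}, \ref{lem:ydelta} and~\ref{lem:ally} and the two propositions above combine to give the following.

\begin{thm}\label{thm:univ}
Let $Y$ be a finite connective spectrum. There is a $\lambda$-ring $A = A(\Delta)$, finitely generated as an abelian group and containing $\pi_0 Y$ as a direct summand, such that the following hold.
\begin{enumerate}[(i)]
\item For every $\EE_2$-ring $R$ and every ring homomorphism $A \to \pi_0 R$, the restriction to $\pi_0 Y$ is induced by a map of spectra $Y \to R$.
\item There is a connective $\EE_\infty$-ring $Q$ with $\pi_0 Q \cong A$ such that $\pi_0 Y \subseteq A$ is induced by the inclusion of a wedge summand $Y \to Q$.
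\end{enumerate}
\end{thm}

\begin{cor}\label{cor:exact}
In this situation, let $L$ be Bousfield localization at a homology theory and let $c \in \pi_0 Y$. The following are equivalent.
\begin{enumerate}[(i)]
\item The image of $c$ in $\pi_0 LY$ is zero.
\item Every ring homomorphism from $A$ to $\pi_0$ of an $L$-local $\EE_2$-ring kills $c$.
\item The map $A \to \pi_0 LQ$ kills $c$.
\end{enumerate}
\end{cor}
\begin{proof}
A map from $Y$ to a local spectrum factors through $LY$, so (i) implies (ii). Since $LQ$ is an $\EE_\infty$-ring, (ii) implies (iii). Since $LY$ is a retract of $LQ$, (iii) implies (i).
\end{proof}

\begin{thm}\label{thm:nonreal}
Let $n \geq 1$.
\begin{enumerate}[(i)]
\item There is a $\lambda$-ring $A$, finite over $\ZZ$, and an element of order $p$ in $A$ which is killed by every ring homomorphism from $A$ to $\pi_0$ of an $\EE_2$-ring of height $\leq n$.
\item There is a $\lambda$-ring $B = \bar{A}(\Delta)$, free of finite rank over $\ZZ$, and an element $c$ of a basis of $B$ with the following property. If $R$ is an $\EE_2$-ring of height $\leq n$, then every ring homomorphism $B \to \pi_0 R$ sends $c$ into $p \cdot \pi_0 R$.
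\end{enumerate}
\end{thm}
\begin{proof}
Let $W$ be as in Lemma~\ref{lem:sparse}, and let $R$ have height $\leq n$. Every map $W \to R$ is null, so (i) follows from Theorem~\ref{thm:univ} with $Y = W$.

For (ii), let $Y$ be the fiber of a map $\SSS \to W$ generating $\pi_0 W = \ZZ/p$. It is finite and connective, and there is an exact sequence
\begin{align*}
	\pi_1 W \to \pi_0 Y \to \ZZ \to \ZZ/p \to 0.
\end{align*}
Choose $c \in \pi_0 Y$ mapping to $p \in \ZZ$. As $\pi_1 W$ is finite, $c$ generates $\pi_0 Y$ modulo torsion. Write $Y \simeq Y(\Delta)$ and put $B = \bar{A}(\Delta)$. Then $c$ generates a direct summand $\ZZ$ of $B$. Given $B \to \pi_0 R$, Proposition~\ref{prop:force} provides a map $Y \to R$ which computes the image of $c$. This map extends over $\SSS$ because $[\Sigma^{-1} W, R] = 0$. Hence the image of $c$ is divisible by $p$.
\end{proof}

\begin{cor}\label{cor:nonreal}
Let $B$ be as in Theorem~\ref{thm:nonreal}(ii), and let $\Lambda$ be a commutative ring in which $p$ is not a unit. Then the ring $\Lambda \otimes B$ is not isomorphic to $\pi_0$ of any $\EE_2$-ring of height $\leq n$. In particular this holds for the $\delta$-ring $\ZZ_p \otimes B$ and the $\TT$-algebra $E_0 \otimes B$.
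\end{cor}
\begin{proof}
The element $1 \otimes c$ belongs to a basis over $\Lambda$, so it is not divisible by $p$. The last sentence uses Lemmas~\ref{lem:lambda} and~\ref{lem:talg}.
\end{proof}

Thus the realization problem for $E_0 \to E_0 \otimes B$ has no solution for any $r \geq 2$, even if $R$ is not required to be $K(n)$-local.

\emph{Remark:} Here is an example at $p=2$ which does not need the periodicity theorem. Let $\Delta$ be the barycentric subdivision of a triangulation of $\RP^4$, so that $k = 5$. Then $\pi_0 Y(\Delta) = \ZZ/2$ is generated by the class $c$ dual to the collapse map $\RP^4 \to S^4$. Its image in $\pi_0 (KU \wedge Y(\Delta)) \cong \widetilde{KU}{}^0(\RP^4) \cong \ZZ/4$ is twice a generator~\cite[Theorem~7.3]{Ada}. A map from $Y(\Delta)$ to a $KU$-module extends over $KU \wedge Y(\Delta)$, while $c$ is not divisible by $2$ in $A(\Delta)$. So the $\delta$-ring $\ZZ_2 \otimes A(\Delta)$ is not $\pi_0$ of any $\EE_2$-ring whose underlying spectrum is a $KU$-module.

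\emph{Remark:} The $\lambda$-ring $B$ has no flat $\EE_2$-lift to the sphere, since smashing such a lift with $KU$ would contradict Corollary~\ref{cor:nonreal}. Compare the example announced in~\cite{Sza}.

For $r = 1$ the realization problem is elementary and has the opposite answer.

\begin{prop}\label{prop:eone}
Every associative $E_0$-algebra $C$ which is free of finite rank as a module is $\pi_0$ of a $K(n)$-local $\EE_1$-algebra over $E$.
\end{prop}
\begin{proof}
Let $X$ be a finite free $E$-module with $\pi_0 X = C$. Choose endomorphisms $\rho_1, \dots, \rho_l$ of $X$ which induce right multiplication by the elements of a basis. Let $R$ be the endomorphism algebra of $(X, \rho_1, \dots, \rho_l)$ in the $\infty$-category of $E$-modules equipped with $l$ endomorphisms. There is a fiber sequence
\begin{align*}
	R \to \End_E(X) \to \prod_{j=1}^l \End_E(X)
\end{align*}
whose second map takes commutators with the $\rho_j$. So $R$ is $K(n)$-local. Since $\pi_1 \End_E(X) = 0$, the ring $\pi_0 R$ consists of the endomorphisms of $C$ which commute with right multiplication. This ring is $C$.
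\end{proof}

\section{Finite Lists of Relations}\label{sec:horn}

A \emph{Horn relation} is a list $(r_1, \dots, r_l; b)$ of integer polynomials in variables $x_1, \dots, x_q$. A commutative ring \emph{satisfies} it if every common zero of the $r_j$ in that ring is a zero of $b$. Theorem~\ref{thm:nonreal}(i) gives a Horn relation which holds in $\pi_0$ of all $K(1)$-local $\EE_\infty$-rings and fails in a $p$-complete $\delta$-ring. We now show that no finite set of such relations accounts for the failure of realization.

We need control over all the graded pieces of $Q$, so we replace barycentric subdivision by another construction. Let $\cL$ be a finite simplicial complex on a vertex set $Z$, and let $j \geq 1$. Put $V_i = Z \times \{i\}$ for $1 \leq i \leq j$. Let $\cL[j]$ be the $j$-colored complex of all colorful sets whose projection to $Z$ is a face of $\cL$.

\begin{lem}\label{lem:inflate}
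The relative homology of the projection $|\cL[j]| \to |\cL|$ vanishes in degrees $\leq j-1$. Hence $\tH^s(\cL) \to \tH^s(\cL[j])$ is an isomorphism for $s \leq j-2$. For $s = j-1$ it is injective, and is an isomorphism on torsion subgroups.
\end{lem}
\begin{proof}
We induct on the number of faces, the empty case being trivial. If $\cL$ is a simplex then $\cL[j]$ is a join of $j$ nonempty finite sets, whose reduced homology lies in degree $j-1$. Otherwise $\cL$ is the union of two proper subcomplexes. The construction preserves unions and intersections, so the Mayer--Vietoris sequence completes the induction. The remaining statements follow from the universal coefficient theorem.
\end{proof}

\begin{thm}\label{thm:horn}
Let $\cH$ be a finite set of Horn relations which are satisfied by $\pi_0$ of every $K(1)$-local $\EE_\infty$-ring, and let $n \geq 1$. There is a $\delta$-ring, finite over $\ZZ_p$, which satisfies $\cH$ and does not embed in $\pi_0$ of any $\EE_2$-ring of height $\leq n$.
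\end{thm}
\begin{proof}
Let $\beta \in \pi_2 ku$ be the Bott class. Given $(r_1, \dots, r_l; b)$ in $\cH$, form the free $\EE_\infty$-algebra over $ku$ on $x_1, \dots, x_q$, and attach $\EE_\infty$-cells to kill the $r_j$. Call the result $R_u$. The $p$-completion of $R_u[\beta^{-1}]$ is $K(1)$-local, so $b(x)$ vanishes in it. Hence $b(x)$ is divisible by $p$ in $\pi_0 R_u[\beta^{-1}]$, and so $\beta^m b(x) \in p \cdot \pi_{2m} R_u$ for some $m$. Choose one $m$ which works for all of $\cH$. If $R$ is an $\EE_\infty$-algebra over $ku$ and $a$ is a common zero of the $r_j$ in $\pi_0 R$, then there is a map $R_u \to R$ sending $x$ to $a$. Therefore
\begin{align}\label{eq:bott}
	\beta^m b(a) \in p \cdot \pi_{2m} R.
\end{align}

Take $W$ as in Lemma~\ref{lem:sparse} with $N = 2m+1$, and write $W \simeq \Sigma^{k-1} D\Sigma^\infty |\cK|$ using Lemma~\ref{lem:ally}. The nonzero reduced cohomology groups of $\cK$ are then copies of $\ZZ/p$, in degrees more than $2m+1$ apart. Put $\Delta = \cK[k]$ and $\hat{A} = \ZZ_p \otimes A(\Delta)$. This is a $\delta$-ring by Lemma~\ref{lem:lambda}.

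The dual of the projection is a map $W \to Y(\Delta)$, which is injective on $\pi_0 = H_0$ by Lemma~\ref{lem:inflate}. This gives an element of order $p$ in $\hat{A}$. By Proposition~\ref{prop:force}, it is killed by every ring homomorphism to $\pi_0$ of an $\EE_2$-ring of height $\leq n$. It remains to show that $\hat{A}$ satisfies $\cH$.

Let $Q$ be as in Proposition~\ref{prop:realize}. We claim that for each small $g$ one of the following holds.
\begin{enumerate}[(a)]
\item The group $H_0 Q_g$ is torsion free.
\item Its torsion subgroup is $\ZZ/p$, and $H_s Q_g = 0$ for $1 \leq s \leq 2m+1$.
\end{enumerate}
By Lemma~\ref{lem:koszul} we may assume that $H_s Q_g = \tH^{j-1-s}(\Delta_{\tau,I})$ with $j = |I|$. If $j = 0$ then (a) holds. Otherwise $\Delta_{\tau,I} \cong \cL[j]$, where $\cL$ consists of the faces of $\cK$ whose union with the projection of $\tau$ is still a face. By Lemma~\ref{lem:inflate}, $H_s Q_g \cong \tH^{j-1-s}(\cL)$ for $s \geq 1$, and $H_0 Q_g$ has the same torsion as $\tH^{j-1}(\cL)$. If $\tau \neq \emptyset$ then $\cL$ is a cone, and (a) holds. If $\tau = \emptyset$ then $\cL = \cK$, and (a) or (b) holds according as $\tH^{j-1}(\cK)$ is zero or not. This proves the claim.

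Now take a relation in $\cH$ and a common zero $a$ of its $r_j$ in $\hat{A}$. Let $b_g \in \ZZ_p \otimes H_0 Q_g$ be the components of $b(a)$, where $g$ runs over the small degrees. Each of these $Q_g$ is a finite wedge summand of $Q$. The ring $(KU \wedge Q)^\wedge_p$ is $K(1)$-local, so $b_g$ maps to zero in $\ZZ_p \otimes \pi_0 (KU \wedge Q_g)$. The map $H_0 Q_g \to \pi_0 (KU \wedge Q_g)$ is rationally injective, so $b_g$ is torsion. In case (a) it is therefore zero. In case (b), the Atiyah--Hirzebruch spectral sequence shows that
\begin{align*}
	\beta^m : H_0 Q_g = \pi_0 (ku \wedge Q_g) \to \pi_{2m} (ku \wedge Q_g)
\end{align*}
is an isomorphism. Applying~\eqref{eq:bott} to $R = (ku \wedge Q)^\wedge_p$, which has $\pi_0 R = \hat{A}$, we see that $b_g$ is divisible by $p$ in $\ZZ_p \otimes H_0 Q_g$. This group is the sum of $\ZZ/p$ and a free module, so again $b_g = 0$. Thus $b(a) = 0$.
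\end{proof}

\emph{Remark:} The relations in $\cH$ are written in the language of rings. We do not address implications whose hypotheses involve $\delta$ itself.

\section{$T(n)$-Local vs $K(n)$-Local Ring Spectra}\label{sec:tel}

Corollary~\ref{cor:exact} concerns classes in the bottom degree of a finite spectrum. From the $v_n$-periodic point of view this is no restriction.

\begin{lem}\label{lem:bottom}
Let $X$ be a finite spectrum of type $n \geq 1$ and let $a \in \pi_0 X$. There is a finite connective spectrum $Y$, a class $c \in \pi_0 Y$ and a map $\phi : Y \to X$ such that $\phi(c) = a$ and the cofiber of $\phi$ has type $\geq n+1$.
\end{lem}
\begin{proof}
We first factor $a$ as $\SSS \xrightarrow{u} U \xrightarrow{\bar{a}} X$ with $U$ finite, connective and of type $n$. Since $a$ has $p$-power order, it extends over some $\SSS/p^i$. Suppose it extends over a finite connective spectrum of type $h < n$. Zero is a $v_h$-self map of $X$, so the extension vanishes on a power of a $v_h$-self map of its source. It therefore extends over the cofiber, which is connective of type $h+1$. Induction gives $U$.

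Now choose $v_n$-self maps $w : \Sigma^e U \to U$ and $v : \Sigma^e X \to X$ with $\bar{a} w \simeq v \circ \Sigma^e \bar{a}$. Passing to powers, we may assume that $\Sigma^e X$ is connective. Let $Y$ be the pushout of
\begin{align*}
	U \xleftarrow{\ w \ } \Sigma^e U \xrightarrow{\Sigma^e \bar{a}} \Sigma^e X.
\end{align*}
Let $c$ be the image of $u$, and let $\phi$ be given by $\bar{a}$ and $v$. The map $\Sigma^e X \to Y$ has the same cofiber as $w$, and its composite with $\phi$ is $v$. The cofibers of $w$ and $v$ have type $n+1$, so that of $\phi$ has type $\geq n+1$.
\end{proof}

Write $L_n$ for $E(n)$-localization, which is smashing~\cite[Theorem~7.5.6]{Rav}. Recall that if $v$ is a $v_n$-self map of a type $n$ spectrum $X$, then $L_{T(n)} X \simeq v^{-1} X$ and $L_n (v^{-1} X) \simeq L_n X$. The main theorem of~\cite{BHLS} says that $T(n)$-localization and $K(n)$-localization differ for all $p$ and all $n \geq 2$. Equivalently, $v^{-1} X \to L_n X$ is not an equivalence.

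\begin{lem}\label{lem:kernel}
For $n \geq 2$ there is a finite spectrum $X$ of type $n$ and a class $a \in \pi_0 X$ which is nonzero in $\pi_0 L_{T(n)} X$ and zero in $\pi_0 L_n X$.
\end{lem}
\begin{proof}
Let $X'$ have type $n$, with telescope $T = v^{-1} X'$. Suppose that
\begin{align*}
	\pi_* (T \wedge Z) \to \pi_* (T \wedge Z \wedge L_n \SSS)
\end{align*}
is injective for all finite $Z$. Passing to filtered colimits, it is injective for all $Z$. For $Z = \fib(\SSS \to L_n \SSS)$ the target is zero, since $L_n$ is smashing. So $T \wedge Z = 0$, that is, $T \simeq L_n T$, contrary to~\cite{BHLS}. Hence the kernel is nonzero for some finite $Z$. Put $X = X' \wedge Z$, which has type $n$ since $v^{-1} X \neq 0$. After multiplication by a power of $v$, a nonzero class in the kernel comes from $\pi_* X$. Suspend $X$ to move it into degree zero.
\end{proof}

\begin{thm}\label{thm:tel}
\leavevmode
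\begin{enumerate}[(i)]
\item For $n \geq 2$ there is a $T(n)$-local $\EE_\infty$-ring $R$ such that $\pi_0 R$ does not embed in $\pi_0$ of any $E(n)$-local $\EE_2$-ring, and in particular of any $K(n)$-local one.
\item For $n \geq 1$ there is a $K(n+1)$-local $\EE_\infty$-ring $R$ such that $\pi_0 R$ does not embed in $\pi_0$ of any $\EE_2$-ring of height $\leq n$.
\end{enumerate}
In both cases some subring of $\pi_0 R$ which is finite over $\ZZ$ already fails to embed.
\end{thm}
\begin{proof}
For (i), apply Lemma~\ref{lem:bottom} to the class of Lemma~\ref{lem:kernel}. The map $\phi$ is both a $T(n)$-equivalence and an $E(n)$-equivalence, so $c$ is nonzero in $\pi_0 L_{T(n)} Y$ and zero in $\pi_0 L_n Y$. Take $A$ and $Q$ from Theorem~\ref{thm:univ} and put $R = L_{T(n)} Q$. By Corollary~\ref{cor:exact}, $c$ is nonzero in the image of $A \to \pi_0 R$, and is killed by every ring homomorphism from this image to $\pi_0$ of an $E(n)$-local $\EE_2$-ring.

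For (ii), let $X'$ have type $n+1$, and apply Lemma~\ref{lem:bottom} to the unit of $X' \wedge DX'$, which is nonzero in $K(n+1)$-homology. Then $Y$ has type $n+1$ and $c$ is nonzero in $\pi_0 L_{K(n+1)} Y$. Put $R = L_{K(n+1)} Q$. Again $c$ is nonzero in $\pi_0 R$. Every map from $Y$ to a spectrum of height $\leq n$ is null, so Theorem~\ref{thm:univ}(i) completes the proof.
\end{proof}

\begin{thebibliography}{BHLS}

\bibitem[Ada]{Ada}
J.~F. Adams.
\newblock Vector fields on spheres.
\newblock {\em Ann. of Math. (2)}, 75:603--632, 1962.

\bibitem[AR]{AR}
Ashleigh Adams and Victor Reiner.
\newblock A colorful Hochster formula and universal parameters for face rings, 2020.
\newblock arXiv:2007.13021.

\bibitem[BHLS]{BHLS}
Robert Burklund, Jeremy Hahn, Ishan Levy, and Tomer~M. Schlank.
\newblock $K$-theoretic counterexamples to Ravenel's telescope conjecture, 2023.
\newblock arXiv:2310.17459.

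\bibitem[BSY]{BSY}
Robert Burklund, Tomer~M. Schlank, and Allen Yuan.
\newblock The chromatic Nullstellensatz, 2022.
\newblock arXiv:2207.09929.

\bibitem[Chr]{Chr}
J.~Daniel Christensen.
\newblock Ideals in triangulated categories: phantoms, ghosts and skeleta.
\newblock {\em Adv. Math.}, 136(2):284--339, 1998.

\bibitem[CNY]{CNY}
Shachar Carmeli, Thomas Nikolaus, and Allen Yuan.
\newblock Maps between spherical group rings, 2024.
\newblock arXiv:2405.06448.

\bibitem[Dev]{Dev}
Sanath Devalapurkar.
\newblock Roots of unity in $K(n)$-local rings.
\newblock {\em Proc. Amer. Math. Soc.}, 148(7):3187--3194, 2020.

\bibitem[GH]{GH}
P.~G. Goerss and M.~J. Hopkins.
\newblock Moduli spaces of commutative ring spectra.
\newblock In {\em Structured ring spectra}, London Math. Soc. Lecture Note Ser. 315, pages 151--200. Cambridge Univ. Press, 2004.

\bibitem[Hat]{Hat}
Allen Hatcher.
\newblock {\em Algebraic topology}.
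\newblock Cambridge Univ. Press, 2002.

\bibitem[Hop]{Hop}
Michael~J. Hopkins.
\newblock $K(1)$-local $E_\infty$-ring spectra.
\newblock In {\em Topological modular forms}, Math. Surveys Monogr. 201, pages 287--302. Amer. Math. Soc., 2014.

\bibitem[HS]{HS}
Michael~J. Hopkins and Jeffrey~H. Smith.
\newblock Nilpotence and stable homotopy theory II.
\newblock {\em Ann. of Math. (2)}, 148(1):1--49, 1998.

\bibitem[Joy]{Joy}
Andr\'e Joyal.
\newblock $\delta$-anneaux et $\lambda$-anneaux.
\newblock {\em C. R. Math. Rep. Acad. Sci. Canada}, 7(4):227--232, 1985.

\bibitem[Lur]{Lur}
Jacob Lurie.
\newblock {\em Higher algebra}, 2017.

\bibitem[Rav]{Rav}
Douglas~C. Ravenel.
\newblock {\em Nilpotence and periodicity in stable homotopy theory}.
\newblock Ann. of Math. Stud. 128. Princeton Univ. Press, 1992.

\bibitem[Rez]{Rez}
Charles Rezk.
\newblock The congruence criterion for power operations in Morava $E$-theory.
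\newblock {\em Homology Homotopy Appl.}, 11(2):327--379, 2009.

\bibitem[Sta]{Sta}
Richard~P. Stanley.
\newblock Balanced Cohen--Macaulay complexes.
\newblock {\em Trans. Amer. Math. Soc.}, 249(1):139--157, 1979.

\bibitem[SVW]{SVW}
R.~Schw\"anzl, R.~M. Vogt, and F.~Waldhausen.
\newblock Adjoining roots of unity to $E_\infty$ ring spectra in good cases---a remark.
\newblock In {\em Homotopy invariant algebraic structures}, Contemp. Math. 239, pages 245--249. Amer. Math. Soc., 1999.

\bibitem[Sza]{Sza}
Robert Szafarczyk.
\newblock An obstruction to lifting schemes to spectral schemes, 2026.
\newblock arXiv:2607.11853.

\bibitem[Wil]{Wil}
Clarence Wilkerson.
\newblock Lambda-rings, binomial domains, and vector bundles over $\mathbf{C}P(\infty)$.
\newblock {\em Comm. Algebra}, 10(3):311--328, 1982.

\end{thebibliography}

\end{document}
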